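# Bounds for steady water waves with vorticity, counter-currents and overhanging profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov and Kuznetsov bounded the total head and the trough height of a steady rotational water wave whose stream function does not exceed its surface value. We remove their restriction on the depth, allow overhanging profiles, and prove that their inequalities are strict. Under the same one-sided hypothesis we prove the lower Benjamin–Lighthill bound for the flow force and describe the case of equality. For general vorticity this bound was known only for unidirectional flows. We also prove the upper Benjamin–Lighthill bound in two settings. In particular, both bounds hold for all waves with constant adverse vorticity, including those with critical layers or overhanging profiles.

## 1. Introduction

### 1.1 The problem

Gravity and the flow rate are scaled to 1. The vorticity function $\omega:\mathbb R\to\mathbb R$ is locally Lipschitz, and $\Omega(\tau)=\int_0^\tau\omega$.

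The free surface $\Gamma\subset\{y>0\}$ is a properly embedded, piecewise $C^1$ curve running from $x=-\infty$ to $x=+\infty$. It need not be a graph. The fluid domain $D$ lies between $\Gamma$ and the bottom $y=0$. A *solution* is a bounded function $\psi\in C^2(D)\cap C^1(\overline D)$, with bounded and uniformly continuous gradient, such that
$$
\Delta\psi+\omega(\psi)=0\ \text{ in }D,\qquad \psi(x,0)=0,\qquad \psi=1\ \text{ and }\ \tfrac12|\nabla\psi|^2+y=R\ \text{ on }\Gamma .
$$
For $C^1$ graphs this is the setting of [8], with $R=3r/2$.

A solution is a *stream* if $\Gamma$ is horizontal and $\psi_x\equiv0$, and a *wave* otherwise. We assume no periodicity, symmetry or decay. Put
$$
C=R+\Omega(1),\qquad \check\eta=\inf_\Gamma y,\qquad \hat\eta=\sup_\Gamma y\le R .
$$
The *flow force*
$$
S=\int_{\{y:\,(x,y)\in D\}}\Big(\tfrac12\psi_y^2-\tfrac12\psi_x^2-\Omega(\psi)+C-y\Big)\,dy
$$
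does not depend on $x$ (see §2).

### 1.2 Conjugate streams

For $E\ge E_0:=\max_{[0,1]}\Omega$ let
$$
T(E)=\int_0^1\frac{d\tau}{\sqrt{2(E-\Omega(\tau))}},\qquad J(E)=\int_0^1\sqrt{2(E-\Omega(\tau))}\,d\tau,\qquad h_0=T(E_0)\le\infty .
$$
If $T(E)<\infty$, define $U_E$ on $[0,T(E)]$ by $y=\int_0^{U_E(y)}(2(E-\Omega))^{-1/2}d\tau$. It solves $U''+\omega(U)=0$ there. We extend it by 1 for $y>T(E)$.

The function $E+T(E)-\Omega(1)$ is strictly convex and attains its minimum $R_c$ in $(E_0,\infty)$. Let $R_0\in(R_c,\infty]$ be its value at $E_0$. For $R\ge R_c$ write
$$
\{E\ge E_0:\ E+T(E)\le C\}=[E_+,E_-],\qquad H_\pm=C-E_\pm,\qquad U_\pm=U_{E_\pm}.
$$
Then $U_-$ is the supercritical stream with head $R$, and its depth is $H_-$. If $R\le R_0$, then $U_+$ is the subcritical stream, of depth $H_+$. If $R>R_0$, our definition gives $H_+=h_0+R-R_0$.

Finally, set
$$
\kappa(t)=\tfrac12t^2+J(C-t)\quad(t\le C-E_0),\qquad S_\pm=\kappa(H_\pm).
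$$
Whenever $U_\pm$ is a stream with head $R$, its flow force is $S_\pm$. Since $\kappa'(t)=t-T(C-t)$,
$$
\kappa\text{ strictly increases on }[H_-,H_+]\text{ and strictly decreases on }[H_+,C-E_0].\tag{1}
$$

### 1.3 Known results

Bounds of this kind for rotational waves go back to Keady and Norbury [6], who imposed restrictions on $\omega$. The best results I know for general vorticity are the following.

* **Kozlov and Kuznetsov [8, Theorem 1].** Let $\Gamma$ be a graph, $\psi\le1$ and $\check\eta\le h_0$. Then $R\ge R_c$, the surface lies above $y=H_-$, and $\check\eta\le H_+$ if $R\le R_0$. The inequalities for $R$ and $\check\eta$ are shown to be strict when $\check\eta<h_0$ is attained. Their later paper [9] allows overhanging profiles for periodic waves, using a comparison theorem for functions with nonvanishing gradients.
* **Kozlov, Kuznetsov and Lokharu [10].** Unidirectional waves satisfy $R>R_c$.
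* **Lokharu [13].** Consider $C^{2,\gamma}$ waves with $\Gamma$ a graph, $\inf_D\psi_y>0$ and $R_c<R<R_0$. Then $\check\eta<H_+<\hat\eta$ and $S_-\le S<S_+$, and $S=S_-$ only for symmetric solitary waves. This proves the conjecture of Benjamin and Lighthill [2] for unidirectional flows. The proof uses the partial hodograph transform, which excludes stagnation points, counter-currents and overhanging profiles.

### 1.4 New results

**Theorem 1.** *Every wave with $\psi\le1$ has the following properties.*

**(a)** *$R>R_c$, the surface lies strictly above $y=H_-$, and $\check\eta\le H_+$. The last inequality is strict if $R\le R_0$. If $\check\eta=T(E)$ for some $E>E_0$, then $\psi<U_E$ for $0<y<\check\eta$.*

**(b)** *$S\ge S_-$.*

**(c)** *If $S=S_-$, then $\check\eta=H_-$, both $D$ and $\psi$ are symmetric about a vertical line, and $\psi(x,\cdot)\to U_-$ in $C^1[0,H_-]$ as $x\to\pm\infty$. In particular, $S>S_-$ for periodic waves. If $\Gamma$ is a graph $y=\eta(x)$, the following are equivalent: $S=S_-$; $\check\eta=H_-$; $\eta(x)\to H_-$ as $|x|\to\infty$.*

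Part (a) contains [8, Theorem 1]. It needs no restriction on the depth, no graph assumption, and no attainment of $\check\eta$. Parts (b) and (c) extend the lower bound of [13] to flows with any number of critical layers and closed streamlines, for all values of $R$.

**Theorem 2.** *Every wave with $0\le\psi\le1$ satisfies $S<S_+$. If $R<R_0$, it also satisfies $\hat\eta>H_+$.*

Unidirectional flows have $0\le\psi\le1$, so Theorems 1 and 2 contain the result of [13] quoted above.

For constant adverse vorticity $\omega\equiv-b\le0$, no hypothesis on $\psi$ is needed. For each $d>0$ there is exactly one stream of depth $d$, namely $U^d(y)=y/d+by(y-d)/2$. It has a counter-current when $d>h_0$. Its head is
$$
\mathcal R(d)=d+\tfrac12\Big(\frac1d+\frac{bd}2\Big)^2 .
$$
This function is strictly convex and has minimum $R_c$. For $R>R_c$ let $d_-<d_+$ be the roots of $\mathcal R(d)=R$. The corresponding streams have flow forces $\sigma(d_\pm)$, where
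$$
\sigma(d)=\frac1{2d}+\Big(R-\frac b2\Big)d-\frac{d^2}2-\frac{b^2d^3}{24},\qquad \sigma'=R-\mathcal R .
$$
Here $d_-=H_-$ and $\sigma(d_-)=S_-$.

**Theorem 3.** *Let $\omega\equiv-b\le0$. Every wave satisfies the conclusions of Theorem 1, and*
$$
d_-\le\check\eta<d_+<\hat\eta,\qquad \sigma(d_-)\le S<\sigma(d_+).
$$

Constant adverse vorticity supports Stokes waves with a near-bottom counter-current [7], solitary waves with interior stagnation [11], and overhanging solitary waves [3].

The bounds $S\le S_+$ and $\hat\eta\ge H_+$ do not hold for all solutions with $\psi\le1$. For example, take $\omega(\tau)=\pi^2\min(\tau,0)$. The stream equal to $-\pi^{-1}\sin\pi y$ on $[0,1]$ and to $y-1$ on $[1,2]$ has depth 2, $R=5/2$ and $S=7/2$. However, $H_+=1+\sqrt2>2$ and $S_+=\frac12+2\sqrt2<7/2$. Flows in which $\psi$ exceeds 1 are not treated in this paper.

**Method.** We replace $\psi$ by its maximum over a horizontal window of half-width $\ell$. The result is a subsolution that is monotone in $\ell$, and its flow force can only decrease as $\ell$ grows. It follows that $S$ is at least the one-dimensional action of the envelope $\sup_x\psi$.

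The same computation shows that the envelope is a one-sided minimiser of the action, which gives the strict inequalities. That step is modelled on the minimality of monotone solutions in [1]. For the upper bounds we adapt the flow force flux functions of [12, 13] to physical variables. A version of $\kappa$ also appears in [13].

## 2. Preliminaries

From now on $\psi$ is a wave with $\psi\le1$. We extend it by 1 above $\Gamma$. The extension is Lipschitz, with some constant $L$. Hence $\check\eta>0$, and $D$ contains the strip $0<y<\check\eta$. Note that $\nabla\psi=0$ at every point of $D$ where $\psi=1$.

### Standard tools

The difference $u$ of two bounded solutions of the differential equation satisfies $\Delta u+cu=0$ with $c$ bounded. So does $u=\psi_x$. If $u\ge0$, the strong maximum principle, Hopf's lemma and Harnack's inequality apply [4].

Unique continuation holds for such equations, both from an open set and from Cauchy data on a segment. Unless $u\equiv0$, the common zeros of $u$ and $\nabla u$ are isolated (the Carleman–Hartman–Wintner theorem, see [5]). We will often use the following consequence.

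**(UC)** *For a wave, $\psi_x$ does not vanish on any open subset of $D$. Moreover, $\psi$ and $\psi_y$ are not both constant on the bottom, or on a horizontal line contained in $D$.*

Indeed, otherwise unique continuation gives $\psi_x\equiv0$ in $D$. At points of $\Gamma$ with $y<R$, the vector $\nabla\psi$ is a nonzero normal, so $\Gamma$ is horizontal there. Since $\Gamma$ is connected, it is a horizontal line, and $\psi$ is a stream.

### Momentum flux and pressure

For a function $u(x,y)$ put
$$
X[u]=\Big(\tfrac12u_y^2-\tfrac12u_x^2-\Omega(u)+C-y,\ -u_xu_y\Big),\qquad \Pi[u]=C-y-\Omega(u)-\tfrac12|\nabla u|^2 .
$$
Direct computation gives
$$
\operatorname{div}X[u]=-u_x\big(\Delta u+\omega(u)\big),\qquad X[u]\cdot\nabla u=u_x\Pi[u].\tag{2}
$$

On $\Gamma$ we have $\Pi[\psi]=0$. Thus $X[\psi]$ is tangent to $\Gamma$ where $\nabla\psi\ne0$, and it vanishes at the other points of $\Gamma$. So $X[\psi]1_D$ is weakly divergence free in the upper half-plane.

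Consequently there is a Lipschitz function $\mathcal F$ that vanishes on the bottom, is constant on and above $\Gamma$, and satisfies $\mathcal F_y=X_1[\psi]$ and $\mathcal F_x=\psi_x\psi_y$ in $D$. Integration along any vertical line shows that the constant is $S$.

**Lemma 4.** *There is a continuous nondecreasing function $\rho$ with $\rho(0)=0$ such that $\Pi[\psi]\ge-\rho(1-\psi)$ in $D$.*

*Proof.* Since $\Pi[\psi]$ is bounded, it suffices to show that $\liminf\Pi[\psi](z_n)\ge0$ whenever $z_n\in D$ and $\psi(z_n)\to1$. We may pass to subsequences.

If $\operatorname{dist}(z_n,\Gamma)\to0$, then $\Pi[\psi](z_n)\to0$ by uniform continuity. Otherwise $D$ contains discs of a fixed radius about the $z_n$. Then $\psi\le1$ and the uniform continuity of $\nabla\psi$ force $\nabla\psi(z_n)\to0$. The claim follows because $y\le R$. ∎

### Subsolutions

A locally Lipschitz function $u$ of one or two variables is a *subsolution* if $\Delta u+\omega(u)\ge0$ in the sense of distributions. Supersolutions are defined by the opposite inequality. Both properties pass to locally uniform limits.

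After subtracting a local $C^2$ solution of $\Delta h=-\omega(u)$, the subsolution property becomes subharmonicity. It is therefore equivalent to the viscosity inequality. In particular, a function that is touched from below at every point by a locally defined subsolution is a subsolution. The analogous statement holds for supersolutions.

Below, monotonicity of a measurable function is understood up to a null set.

**Lemma 5.** *If $u$ is a subsolution with $u_x\ge0$, then $\operatorname{div}X[u]\le0$. In one variable, $\frac12u'^2+\Omega(u)$ is nondecreasing for a nondecreasing subsolution, and nonincreasing for a nondecreasing supersolution.*

*Proof.* The mollifications $u^\delta$ satisfy $u^\delta_x\ge0$ and $\Delta u^\delta\ge-(\omega(u))^\delta$. By (2),
$$
\operatorname{div}X[u^\delta]\le u_x^\delta\big((\omega(u))^\delta-\omega(u^\delta)\big).
$$
The right side tends to 0 locally uniformly, and $X[u^\delta]\to X[u]$ in $L^1_{\rm loc}$. For supersolutions the inequality is reversed. The one-variable statements are the case $u=u(x)$. ∎

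## 3. One-dimensional estimates

For a Lipschitz function $\gamma:[0,R]\to(-\infty,1]$ define the action
$$
V(\gamma)=\int_{\{\gamma<1\}}\Lambda(y,\gamma,\gamma')\,dy,\qquad \Lambda(y,\tau,p)=\tfrac12p^2-\Omega(\tau)+C-y .
$$
Equivalently,
$$
V(\gamma)=\int_0^R\Big(\tfrac12\gamma'^2+\Omega(1)-\Omega(\gamma)+(R-y)1_{\{\gamma<1\}}\Big)dy .
$$
The second form shows that $V$ is lower semicontinuous under uniform convergence with bounded Lipschitz constants. If $T(E)\le R$, then
$$
V(U_E)=J(E)+(C-E)T(E)-\tfrac12T(E)^2\le\kappa(C-E),\tag{3}
$$
with equality when $T(E)=C-E$.

Call a Lipschitz function $N:[0,R]\to(-\infty,1]$ a *subprofile* if $N(0)=0$, $N(R)=1$, $N$ is a subsolution on $\{N<1\}\cap(0,R)$, and
$$
\tfrac12N'^2+\Omega(N)\le C-y+\rho(1-N)\quad\text{a.e.}\tag{4}
$$

**Lemma 6.** *Let $N$ be a subprofile that is a subsolution on $(a,\beta)$. Assume that $N(\beta)=1$ and that $N>N(a)$ immediately to the right of $a$. Put $K(y)=\max_{[a,y]}N$. Then $e=\frac12K'^2+\Omega(K)$ is nondecreasing on $(a,\beta)$, and $e\le C-\beta$.*

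*Proof.* For $y\in(a,\beta)$ we have $K(y)=N(t)$ for some $t\in(a,y]$, and $K(y+h)\ge N(t+h)$ for small $|h|$. So $K$ is a nondecreasing subsolution, and $e$ is nondecreasing by Lemma 5.

Almost everywhere, either $K'=0$ or $(K,K')=(N,N')$. Hence (4) gives $e(\beta-)\le\max(\Omega(1),C-\beta)=C-\beta$. ∎

**Lemma 7.** *Let $N$ be a subprofile.*

**(i)** *Suppose that $N(\beta)=1$ and that $N$ is a subsolution on $(0,\beta)$. Then $R\ge R_c$ and $H_-\le\beta\le H_+$. If also $T(C-\beta)=\beta$, then $N=U_{C-\beta}$ on $[0,\beta]$.*

**(ii)** *$V(N)\ge S_-$, with equality only if $N=U_-$ on $[0,H_-]$.*

*Proof.* (i) Let $B=C-\beta$, and let $a$ be the last minimum point of $N$ on $[0,\beta]$. Lemma 6 gives $\Omega\le B$ on $[N(a),1]\supset[0,1]$, and $K'\le\sqrt{2(B-\Omega(K))}$. Thus $B\ge E_0$ and
$$
T(B)\le\int_{N(a)}^1\frac{d\tau}{\sqrt{2(B-\Omega(\tau))}}=\int_{\{K'>0\}}\frac{K'\,dy}{\sqrt{2(B-\Omega(K))}}\le\beta-a\le\beta .
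$$
So $B+T(B)\le C$. This means that $R\ge R_c$ and $\beta\in[H_-,H_+]$.

If $T(B)=\beta$, then $a=0$ and $K'=\sqrt{2(B-\Omega(K))}>0$ a.e. Hence $K=U_B$. Since $K$ is strictly increasing, $N=K$.

(ii) Let $\beta$ be the first point where $N=1$, so that (i) applies. On $(0,\beta)$ we have $\Omega(N)\le B$, and therefore
$$
\Lambda(y,N,N')\ge N'\sqrt{2(B-\Omega(N))}+\beta-y .
$$
This interval contributes at least $J(B)+\beta^2/2=\kappa(\beta)$ to $V(N)$.

On any other component $(\alpha',\beta')$ of $\{N<1\}$, apply Lemma 6 from the last minimum point. It gives $\Omega(N)\le C-\beta'$, so $\Lambda\ge0$ on that component.

Thus $V(N)\ge\kappa(\beta)\ge S_-$ by (1). Equality forces $\beta=H_-$, and then (i) gives $N=U_-$ on $[0,H_-]$. ∎

## 4. The envelope principle

Let $M(y)=\sup_{x\in\mathbb R}\psi(x,y)$ for $0\le y\le R$. Since $\Gamma$ is connected, $M=1$ on $[\check\eta,R]$.

**Proposition 8.**

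**(i)** *$M$ is a subprofile, it is a subsolution on $(0,\check\eta)$, and $V(M)\le S$.*

**(ii)** *If $\gamma$ is Lipschitz and $\psi(x_0,\cdot)\le\gamma\le M$ for some $x_0$, then $V(M)\le V(\gamma)$.*

**(iii)** *There is a subprofile $N\le\sup_{x\le0}\psi(x,\cdot)$ with $V(N)\le S$. The same holds with $x\ge0$ in place of $x\le0$.*

*Proof.* Fix $x_0$. On $Q=(0,\infty)\times(0,R)$ define
$$
w(\ell,y)=\max_{|t|\le\ell}\psi(x_0+t,y).
$$
In $X[w]$ and $\Pi[w]$, the variable $\ell$ plays the role of $x$. The function $w$ is $L$-Lipschitz and nondecreasing in $\ell$. It converges uniformly to $M$ as $\ell\to\infty$. Moreover,
$$
\iint_Qw_\ell\le LR^2,\qquad I(\ell):=\frac12\int_0^Rw_\ell^2\,dy\le\frac L2\int_0^Rw_\ell\,dy .\tag{5}
$$

*Step 1: $w$ is a subsolution.* Let $Q^*$ be the open set of $(\ell,y)\in Q$ for which $[x_0-\ell,x_0+\ell]\times\{y\}\subset D$. It contains $\{w<1\}$ and $(0,\infty)\times(0,\check\eta)$.

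Given $(\ell,y)\in Q^*$, take a maximising $t$ and a sign $s=\pm1$ with $st=|t|$. The function
$$
(\ell',y')\mapsto\psi\big(x_0+t+s(\ell'-\ell),\,y'\big)
$$
solves the equation near $(\ell,y)$ and touches $w$ from below at that point. So $w$ is a subsolution in $Q^*$.

At points of differentiability the touching also gives
$$
\nabla w(\ell,y)=(s\psi_x,\psi_y)(x_0+t,y).\tag{6}
$$
By Lemma 4, and because $\nabla w=0$ a.e. on $\{w=1\}$,
$$
\Pi[w]\ge-\rho(1-w)\quad\text{a.e. in }Q.\tag{7}
$$
The subsolution property and (7) pass to uniform limits of translates of $w$ in $\ell$. Hence $M$ is a subprofile and a subsolution on $(0,\check\eta)$.

*Step 2: the basic inequality.* Let $\varphi\ge0$ be Lipschitz on $\overline Q$ and vanish for $\ell$ outside a compact subset of $(0,\infty)$. We claim that
$$
\iint_{\{w<1\}}X[w]\cdot\nabla\varphi\ge0.\tag{8}
$$

Let $\chi(\tau)$ equal 1 for $\tau\le1-2\varepsilon$ and 0 for $\tau\ge1-\varepsilon$. Let $\lambda(y)$ equal 0 for $y\le\varepsilon$ and 1 for $y\ge2\varepsilon$. Take both linear in between. Since $w(\ell,R)=1$, the function $\varphi\chi(w)\lambda$ has compact support in $Q\cap\{w<1\}$. Lemma 5 and (2) give
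$$
0\le\iint\chi(w)\lambda\,X[w]\cdot\nabla\varphi+\iint\varphi\lambda\,\chi'(w)\,w_\ell\,\Pi[w]-\iint\varphi\,\chi(w)\lambda'\,w_\ell w_y .
$$

Because $w$ is monotone in $\ell$, we have $\int|\chi'(w)|w_\ell\,d\ell\le1$ for every $y$. By (7), the second integral is therefore at most $R\rho(2\varepsilon)\sup\varphi$.

By (6), the third integral has modulus at most $C_\varphi\sup_{y\le2\varepsilon}|\psi_x|$, where $C_\varphi$ does not depend on $\varepsilon$. This tends to 0, since $\psi_x$ is uniformly continuous and vanishes on the bottom. Letting $\varepsilon\to0$ proves (8).

*Step 3: proof of (i).* For a.e. $\ell$ put
$$
F(\ell)=\int_{\{w(\ell,\cdot)<1\}}X_1[w]\,dy=V(w(\ell,\cdot))-I(\ell).
$$
Taking $\varphi=\varphi(\ell)$ in (8) shows that $F$ is nonincreasing. By (6) and dominated convergence,
$$
F(0+)=\int_{\{\psi(x_0,\cdot)<1\}}X_1[\psi](x_0,y)\,dy\le S .
$$
The last inequality holds because $X_1[\psi]=R-y\ge0$ at points of $D$ where $\psi=1$. Thus
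$$
V(w(\ell,\cdot))\le S+I(\ell)\quad\text{for a.e. }\ell.\tag{9}
$$
By (5) there are $\ell_n\to\infty$, avoiding any given null set, with $I(\ell_n)\to0$. Lower semicontinuity gives $V(M)\le S$.

*Step 4: proof of (ii).* Completing the square gives
$$
X[w]\cdot\nabla(w-\gamma)=w_\ell\Big(\Lambda(y,w,\gamma')-\tfrac12(w_y-\gamma')^2-\tfrac12w_\ell^2\Big)\le w_\ell\,\Lambda(y,w,\gamma').
$$
Let $\theta(u)=\min(1,u_+/\varepsilon)$. Use (8) with $\varphi=\zeta(\ell)\,\theta(w-\gamma)$, where $\zeta\ge0$ approximates the indicator of an interval $(0,\ell)$. There is no boundary term at $0$, because $w(0,\cdot)\le\gamma$. For a.e. $\ell$ we obtain
$$
\int_{\{w(\ell,\cdot)<1\}}\theta(w-\gamma)X_1[w]\,dy\le\int_0^R\!\!\int_{w(0,y)}^{w(\ell,y)}\theta'(\tau-\gamma)\,\Lambda(y,\tau,\gamma')\,d\tau\,dy .
$$
Let $\varepsilon\to0$ along a sequence, and write $w$ for $w(\ell,\cdot)$. Then
$$
\int_{\{\gamma<w<1\}}\Lambda(y,w,w_y)\,dy-I(\ell)\le\int_{\{\gamma<w\}}\Lambda(y,\gamma,\gamma')\,dy .
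$$
Adding $\int_{\{w\le\gamma<1\}}\Lambda(y,\gamma,\gamma')\,dy$ to both sides gives
$$
V(\max(w,\gamma))\le V(\gamma)+I(\ell).
$$
Now take $\ell=\ell_n\to\infty$ as in Step 3, and use $\max(M,\gamma)=M$.

*Step 5: proof of (iii).* Let $w_n$ and $I_n$ correspond to $x_0=-n$. By (5) there is an integer $k_n\in[0,n-1]$ with
$$
\int_{k_n}^{k_n+1}\!\!\int_0^R\partial_\ell w_n\,dy\,d\ell\le LR^2/n .
$$
Hence there are $\ell_n\in(k_n,k_n+1)$ at which (9) holds for $w_n$ and $I_n(\ell_n)\to0$.

A subsequence of $w_n(k_n+\cdot\,,\cdot)$ converges uniformly on $[0,1]\times[0,R]$ to a function $N$ that does not depend on $\ell$. As in Step 1, $N$ is a subprofile. By (9), $V(N)\le S$. All the windows used lie in $\{x\le0\}$, so $N\le\sup_{x\le0}\psi(x,\cdot)$. The case $x\ge0$ is symmetric. ∎

## 5. Proof of Theorem 1

Proposition 8(i) and Lemma 7, with $N=M$ and $\beta=\check\eta$, give
$$
R\ge R_c,\qquad H_-\le\check\eta\le H_+,\qquad S\ge V(M)\ge S_- .
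$$
This proves (b).

### 5.1 Troughs at the level of a conjugate stream

Suppose that $d=\check\eta$ satisfies $T(C-d)=d$. By Lemma 7(i), $M=U:=U_{C-d}$. We claim that
$$
\psi<U\ \text{ on }\mathbb R\times(0,d],\qquad \psi_y(x,0)<U'(0)\ \text{ for all }x.\tag{10}
$$

For $y<d$ and on the bottom, this follows from (UC), the strong maximum principle and Hopf's lemma. If $\psi(x,d)=1$, Hopf's lemma gives
$$
\psi_y(x,d)>U'(d-)=\sqrt{2(R-d)}.
$$
On $\Gamma$ this contradicts the Bernoulli condition. In $D$ it contradicts $\nabla\psi=0$. So (10) holds.

In particular, $\Gamma$ lies strictly above $y=d$, and $d<R$. This applies when $\check\eta=H_-$, so $\Gamma$ always lies strictly above $y=H_-$.

### 5.2 Strictness

Suppose that $R\le R_0$ and $d=\check\eta=H_+$. Then §5.1 applies with $U=U_+$, and $V(M)=S_+$. We construct competitors $\gamma$ with $V(\gamma)<S_+$.

*Case $E_+>E_0$.* Take $\gamma=U_E$ with $E<E_+$ close to $E_+$. By (3) and (1), $V(\gamma)\le\kappa(C-E)<S_+$.

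*Case $E_+=E_0$.* Here $h_0=d<\infty$. Since $\omega$ is Lipschitz, the integral $T(E_0)$ would diverge if $\Omega$ attained the value $E_0$ in $(0,1)$. Also $E_0=C-d>\Omega(1)$. Hence $E_0=\Omega(0)=0$, so $C=d$ and $U'(0)=0$. Take $\gamma(y)=U((y-\delta)_+)$ with small $\delta>0$. Then
$$
V(\gamma)-V(U)=\int_d^{d+\delta}(C-y)\,dy=-\delta^2/2<0 .
$$

In both cases $\gamma$ is nondecreasing and $\gamma\le U$. As $E\to E_+$ or $\delta\to0$, we have $\gamma\to U$ in $C^1[0,d]$, and $\gamma=1$ above a height that tends to $d$. By (10), eventually $\gamma\ge\psi(0,\cdot)$ on $[0,R]$. This contradicts Proposition 8(ii).

So $\check\eta<H_+$ whenever $R\le R_0$. Since $H_-=H_+$ at $R=R_c$, it follows that $R>R_c$.

### 5.3 The pointwise bound

Let $\check\eta=T(E)$ with $E>E_0$. Take $y_1\in(0,\check\eta)$ with $M(y_1)>0$, and let $a$ be the last zero of $M$ before $y_1$. Apply Lemma 6 to $M$ on $(a,\check\eta)$, and set
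$$
g(y)=\int_0^{K(y)}\big(2(E-\Omega(\tau))\big)^{-1/2}d\tau-y .
$$
The derivative $g'$ has the sign of $e-E$, which is nondecreasing. So $g\le\max(g(a),g(\check\eta))=0$, and $M(y_1)\le U_E(y_1)$.

Thus $\psi\le U_E$. The inequality is strict in the open strip by the strong maximum principle and (UC). This completes (a).

### 5.4 The case of equality

Let $S=S_-$. Write $d=H_-$, $U=U_-$ and $\Sigma=\mathbb R\times(0,d)$.

By Lemma 7(ii), $M=U$ on $[0,d]$. Since $U'(d-)>0$ and $M\le1$, the function $M$ has a concave corner at $d$. It cannot be a subsolution across $d$, so $\check\eta=d$ and (10) holds.

*Step 1: a comparison principle.* Fix any $x_0$, and let $w$ and $F$ be as in §4. The function $F$ is nonincreasing, $F\le S$, and $\lim_{\ell\to\infty}F\ge V(M)=S$. So $F=S$ a.e.

Hence (8) is an equality for test functions $\zeta(\ell)$. Applying (8) to $\varphi$ and to $\zeta-\varphi$, with $\zeta\ge\varphi$, shows that it is an equality for every $\varphi$. Therefore $\operatorname{div}X[w]=0$ in $(0,\infty)\times(0,d)$.

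Put $v(\ell,y)=\psi(x_0+\ell,y)$, $u=w-v\ge0$ and $z=(w+v)/2$. Then
$$
X[v]-X[w]=\begin{pmatrix}z_\ell&-z_y\\ z_y&z_\ell\end{pmatrix}\nabla u+\begin{pmatrix}cu\\0\end{pmatrix},
$$
where $c$ is bounded. The left side is divergence free, and $z_\ell\ge v_\ell/2$. So on $\{v_\ell>0\}$ the function $u$ solves a locally uniformly elliptic equation in divergence form with bounded coefficients. Harnack's inequality [4, Theorem 8.20] gives the following statement.

**(∗)** Let $O\subset\Sigma\cap\{x>x_0\}$ be a connected open set on which $\psi_x>0$. If $w(x-x_0,y)=\psi(x,y)$ at one point of $O$, then this holds throughout $O$.

*Step 2: choice of a horizontal line.* The common zeros of $\psi_x$ and $\nabla\psi_x$ in $\Sigma$ are isolated. The rest of the set $\{\psi_x=0\}$ is a one-dimensional $C^1$ manifold. Apply Sard's theorem to the height function on this manifold. It yields $y_1\in(0,d)$ such that all zeros of $\psi_x(\cdot,y_1)$ are simple.

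By Proposition 8(iii) and Lemma 7(ii), the supremum of $\psi(\cdot,y_1)$ over each of the half-lines $x\le0$ and $x\ge0$ equals $U(y_1)$. By (10) it is never attained. Hence $\psi(\cdot,y_1)$ has a local minimum point.

*Step 3: symmetry in $\Sigma$.* Let $x_*$ be any such point, so that $\psi_{xx}(x_*,y_1)>0$. Choose a small open rectangle $P$ about $(x_*,y_1)$ in which $\psi_{xx}>0$ and $\{\psi_x=0\}$ is a continuous graph $x=\xi(y)$ spanning the height of $P$.

Suppose that $\xi$ is not constant. Choose $y_2$, $y_3$ and $x_0$ with $\xi(y_2)<x_0<\xi(y_3)$. The set
$$
O=\{(x,y)\in P:\ x>\max(x_0,\xi(y))\}
$$
is connected, and $\psi_x>0$ on it. The function $\psi(\cdot,y_2)$ increases near $x_0$, so $w(x-x_0,y_2)=\psi(x,y_2)$ for $x$ slightly larger than $x_0$. By (∗) and continuity,
$$
w(\xi(y_3)-x_0,y_3)=\psi(\xi(y_3),y_3).
$$
But the left side is at least $\psi(x_0,y_3)$, which exceeds the right side. This is a contradiction.

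So $\xi\equiv x_*$. Then $\psi(2x_*-x,y)$ and $\psi(x,y)$ have the same Cauchy data on a vertical segment, and they coincide in $\Sigma$.

*Step 4: behaviour at infinity.* Two different local minimum points would give two axes of symmetry. Then $\psi(\cdot,y_1)$ would be periodic and would attain its supremum. So $x_*$ is unique.

It follows that $\psi(x,y_1)$ increases to $U(y_1)$ as $|x-x_*|\to\infty$. Apply Harnack's inequality to $U-\psi$, and use the uniform continuity of $\nabla\psi$. As $x\to\pm\infty$ we get
$$
(\psi,\psi_x,\psi_y)(x,\cdot)\to(U,0,U')\quad\text{uniformly on }[0,d].\tag{11}
$$

*Step 5: symmetry of $D$.* Let $(D',\psi')$ be the reflected solution, and let $G$ be the component of $D\cap D'$ containing $\Sigma$. By unique continuation, $\psi=\psi'$ on $G$.

A point of $D\cap\partial G$ would lie on the reflected surface. There $\psi=1$, so $\nabla\psi'=\nabla\psi=0$, and the Bernoulli condition gives $y=R$. This is impossible in $D$. Hence $G=D$, and so $D=D'$ and $\psi=\psi'$.

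*Step 6: graphs.* Let $\Gamma$ be a graph. If (11) holds along a sequence $x_n$, then $\psi(x_n,d)\to1$ and $\psi_y(x_n,d)\to U'(d-)>0$. Since $\psi\le1$ and $\psi_y$ is uniformly continuous, $\eta(x_n)\to d$. So $S=S_-$ implies $\eta\to H_-$ at infinity, which in turn implies $\check\eta=H_-$.

Conversely, assume only that $\check\eta=H_-$. Then $M=U$ by §5.1. Choose $x_n$ with $\psi(x_n,d/2)\to U(d/2)$. Harnack's inequality gives (11) along $x_n$, and so $\eta(x_n)\to d$. Evaluating $S$ at $x_n$ and passing to the limit gives $S=S_-$. ∎

## 6. Upper bounds

**Lemma 9.** *Let $W(y,\tau)$ be of class $C^2$ for $0<y\le R$ and for $\tau$ in an interval containing the range of $\psi$. Assume that*

* *$W_y+\frac12W_\tau^2+\Omega(\tau)=0$, and $W_{\tau\tau}$ is bounded below;*
* *$W(y,\psi(x,y))/y$ is bounded in $D$;*
* *$W_\tau(y,\psi(x_0,y))\to\psi_y(x_0,0)$ as $y\to0$, for some $x_0$.*

*Then*
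$$
S<\max_{\check\eta\le t\le\hat\eta}\big(W(t,1)+Ct-\tfrac12t^2\big).
$$

*Proof.* Put $\Phi=\mathcal F-Cy+\frac12y^2-W(y,\psi)$ and $z=\psi_y-W_\tau(y,\psi)$. Then
$$
\Phi_x=\psi_xz,\qquad \Phi_y=\tfrac12(z^2-\psi_x^2).
$$
Differentiating the equation for $W$ gives $W_{y\tau}+W_\tau W_{\tau\tau}+\omega=0$. With this we find
$$
\Delta\Phi=-W_{\tau\tau}\,(z^2+\psi_x^2)=-2W_{\tau\tau}|\nabla\Phi|\le c|\nabla\Phi|
$$
for some constant $c\ge0$.

The function $\Phi$ is bounded and vanishes on the bottom. On $\Gamma$ it equals $S-W(y,1)-Cy+\frac12y^2$. If the lemma fails, then $\Phi\ge0$ on $\partial D$.

Let $\mu=c+1$ and $g=\sqrt{1+x^2}+2(e^{\mu R}-e^{\mu y})$. Then $g>0$ and $\Delta g+c|\nabla g|<0$ in $D$. For $\varepsilon>0$, the function $\Phi+\varepsilon g$ therefore has no interior minimum. It tends to $+\infty$ as $|x|\to\infty$, so it is nonnegative. Letting $\varepsilon\to0$ gives $\Phi\ge0$ in $D$.

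The third hypothesis gives $\Phi(x_0,y)=o(y)$. By Hopf's lemma and the strong maximum principle, $\Phi\equiv0$. Then $\psi_x\equiv0$, contradicting (UC). ∎

**Lemma 10.** *Let $m(y)=\inf_x\psi(x,y)$, so that $m(0)=0$ and $m(\hat\eta)=1$.*

**(i)** *On $(0,\hat\eta)$ we have $m<1$, and $m$ is a supersolution there.*

**(ii)** *$m'(\hat\eta-)\ge q:=\sqrt{2(R-\hat\eta)}$.*

**(iii)** *If $m''+\omega(m)=0$ on $(0,\hat\eta)$, then $S=V(m)$.*

*Proof.* (i) Suppose that $m(y)=1$ with $0<y<\hat\eta$. The horizontal line at this height meets $D$, and $\psi=1$ and $\nabla\psi=0$ on the intersection. The intersection has no endpoint on $\Gamma$, because $y<R$. So the whole line lies in $D$, contradicting (UC).

The running minimum $\min_{|t|\le\ell}\psi(t,y)$ is a supersolution wherever it is less than 1, by the touching argument in Step 1 of §4. Letting $\ell\to\infty$ shows that $m$ is a supersolution.

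(ii) By (i), $m$ is semiconcave, so $m'(\hat\eta-)$ exists and is nonnegative. We may assume $q>0$. Choose points $z_n\in D$ near $\Gamma$, with heights tending to $\hat\eta$ and with $|\nabla\psi(z_n)|\to q$.

Follow the ray from $z_n$ in the direction $-\nabla\psi(z_n)$ for a small distance $t$. By uniform continuity, $\psi$ decreases along it at a rate at least $|\nabla\psi(z_n)|-o(1)$, where $o(1)\to0$ as $t\to0$, uniformly in $n$. In particular, the segment cannot reach $\Gamma$. Letting $n\to\infty$ gives
$$
\min_{[\hat\eta-t,\hat\eta]}m\le1-qt+o(t),
$$
which proves (ii).

(iii) Choose $x_n$ with $\psi(x_n,\hat\eta/2)\to m(\hat\eta/2)$. A subsequence of $\psi(x_n+\cdot\,,\cdot)$ converges locally uniformly to a function $\psi_\infty\ge m$. On the open set $\{\psi_\infty<1\}$, the convergence is in $C^1_{\rm loc}$ and $\psi_\infty$ solves the equation.

By the strong maximum principle, the nonempty set $\{\psi_\infty=m\}$ is open and closed in the strip $0<y<\hat\eta$. So it is the whole strip. Evaluating $S$ at $x_n$ and using dominated convergence gives $S=V(m)$. ∎

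### Proof of Theorem 2

Let $k(y)=\min_{[y,\hat\eta]}m$. Since $\psi\ge0$, the function $k$ is nondecreasing from $k(0)=0$ to $k(\hat\eta)=1$. As in Lemma 6, it is touched from above by translates of $m$, so it is a supersolution. By Lemma 5, $e=\frac12k'^2+\Omega(k)$ is nonincreasing.

Hence $e(0+)\ge\max\Omega(k)=E_0$. Since $\psi\ge k$, this gives $\psi_y(x,0)\ge\sqrt{2E_0}$ for all $x$. By (UC), there is $x_0$ with $\psi_y(x_0,0)=\sqrt{2E}$ and $E>E_0$.

Apply Lemma 6 to $M$ on $(0,\check\eta)$. Since $\psi(x_0,\cdot)\le K$, we obtain $E\le C-\check\eta$. So $C-E\ge H_-$.

Now use Lemma 9 with $W=\int_0^\tau\sqrt{2(E-\Omega)}\,d\tau'-Ey$. Together with (1), it gives
$$
S<\max_t\big(J(E)+(C-E)t-\tfrac12t^2\big)=\kappa(C-E)\le S_+ .
$$

Next let $R<R_0$, and suppose that $\hat\eta\le H_+$. Since $\hat\eta>H_-$, the number $\hat E=C-\hat\eta$ lies in $[E_+,E_-)$. Also $\hat E>E_0\ge\Omega(1)$, so $q>0$.

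By Lemma 10(ii), $k=m$ near $\hat\eta$, and $e\ge e(\hat\eta-)\ge\hat E$. Thus $k'\ge\sqrt{2(\hat E-\Omega(k))}$. Integration gives $T(\hat E)\ge\hat\eta=C-\hat E$.

This forces $\hat E=E_+$, with equality throughout. So $k=U_+$. Since $k$ is strictly increasing, $m=U_+$. Lemma 10(iii) now gives $S=S_+$, a contradiction. ∎

### Proof of Theorem 3

The function $\psi$ is bounded and subharmonic. The barrier argument in Lemma 9, applied to $1-\psi$ with $c=0$, gives $\psi\le1$. So Theorem 1 applies.

*The flow force.* Take
$$
W(y,\tau)=\frac{\tau^2}{2y}+\frac{by\tau}2-\frac{b^2y^3}{24}.
$$
Then $W_y+\frac12W_\tau^2=b\tau=-\Omega(\tau)$ and $W_{\tau\tau}=1/y>0$. The quotient $W(y,\psi)/y$ is bounded because $|\psi|\le Ly$. Also $W_\tau(y,\psi)=\psi/y+by/2\to\psi_y(x,0)$ as $y\to0$.

So Lemma 9 applies. Here $W(t,1)+Ct-\frac12t^2=\sigma(t)$, and $\check\eta\ge d_-$. Therefore
$$
S<\max_{t\ge d_-}\sigma(t)=\sigma(d_+).
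$$

*The trough.* The function $M-U^{\check\eta}$ is convex on $[0,\check\eta]$ and vanishes at both ends. With (4) this gives
$$
0<(U^{\check\eta})'(\check\eta)\le M'(\check\eta-)\le\sqrt{2(R-\check\eta)} .
$$
So $\mathcal R(\check\eta)\le R$, with equality only if $M=U^{\check\eta}$ on $[0,\check\eta]$. Hence $\check\eta\le d_+$. If $\check\eta=d_+$, then $S\ge V(M)=\sigma(d_+)$, which is false.

*The crest.* The function $m-U^{\hat\eta}$ is concave on $[0,\hat\eta]$ and vanishes at both ends. With Lemma 10(ii) this gives
$$
\sqrt{2(R-\hat\eta)}\le m'(\hat\eta-)\le(U^{\hat\eta})'(\hat\eta).
$$
So $\mathcal R(\hat\eta)\ge R$, with equality only if $m=U^{\hat\eta}$ on $[0,\hat\eta]$. Since $\hat\eta>d_-$, we get $\hat\eta\ge d_+$. If $\hat\eta=d_+$, then Lemma 10(iii) gives $S=\sigma(d_+)$, which is again false. ∎

## References

1. G. Alberti, L. Ambrosio, X. Cabré, On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property, *Acta Appl. Math.* 65 (2001).
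2. T. B. Benjamin, M. J. Lighthill, On cnoidal waves and bores, *Proc. Roy. Soc. London A* 224 (1954).
3. J. Dávila, M. del Pino, M. Musso, M. H. Wheeler, Overhanging solitary water waves, arXiv:2409.01182.
4. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
5. P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, *Amer. J. Math.* 75 (1953).
6. G. Keady, J. Norbury, Waves and conjugate streams with vorticity, *Mathematika* 25 (1978).
7. V. Kozlov, N. Kuznetsov, Dispersion equation for water waves with vorticity and Stokes waves on flows with counter-currents, arXiv:1207.5181.
8. V. Kozlov, N. Kuznetsov, Bounds for solutions to the problem of steady water waves with vorticity, arXiv:1611.09070.
9. V. Kozlov, N. Kuznetsov, A comparison theorem for super- and subsolutions of $\nabla^2u+f(u)=0$ and its application to water waves with vorticity, *St. Petersburg Math. J.* 30 (2019), 471–483.
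10. V. Kozlov, N. Kuznetsov, E. Lokharu, On bounds and non-existence in the problem of steady waves with vorticity, *J. Fluid Mech.* 765 (2015); arXiv:1410.3665.
11. V. Kozlov, N. Kuznetsov, E. Lokharu, Solitary waves on rotational flows with an interior stagnation point, arXiv:1904.00401.
12. V. Kozlov, E. Lokharu, M. H. Wheeler, Nonexistence of subcritical solitary waves, *Arch. Ration. Mech. Anal.* 241 (2021).
13. E. Lokharu, A sharp version of the Benjamin and Lighthill conjecture for steady waves with vorticity, arXiv:2011.14605.
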